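\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Gee}{\Gamma_{ee}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Limits on the $D_{s1}\bar D_s+c.c.$ and $D_{s0}\bar D_s^*+c.c.$ molecular component of $\psi(4415)$ from pair production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $S$-wave thresholds $D_{s1}(2460)\bar D_s$ and $D_{s0}(2317)\bar D_s^*$ have been proposed to give the $\psi(4415)$ a molecular component of about one half. We derive an identity which ties this component to the cross section for producing the same pairs in $e^+e^-$ annihilation. In the bubble model behind the proposal, the BESIII data limit the molecular probability to $1.6\%$, or to $18\%$ if an arbitrary constant background interferes. For an arbitrary complex contact interaction between the mesons we obtain a sharp bound in closed form. It limits the compositeness to $6.8\%$ when the photon couples through the compact state. For general elastic interactions we derive an exact sum rule for the molecular probability. The limits treat the $\psi(4415)$ as an isolated level, and they can be evaded by strong rescattering combined with a nearby zero of the production amplitude. We also bound the rise which the associated triangle loops can produce in the $J/\psi K$ spectrum of $e^+e^-\to J/\psi K\bar K$, for all energies up to 5 GeV.
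\end{abstract}

\maketitle

\section{Introduction}

Many charmonium-like states lie close to an $S$-wave threshold, and a central question about each of them is how much of its wavefunction consists of the corresponding meson pair~\cite{Guo:2017jvc}. For a shallow bound state Weinberg answered this question in terms of scattering parameters~\cite{Weinberg}. His argument has been extended to unstable states through spectral densities~\cite{Baru:2003qq}, pole counting~\cite{Morgan} and a complex compositeness~\cite{Kamiya,GuoOller}. Scattering parameters of two charmed mesons are hard to measure, however, and the size of a molecular component is usually the output of a model.

The $\psi(4415)$ is such a case. It lies about 13 MeV below the almost degenerate thresholds $D_{s1}(2460)\bar D_s+c.c.$ and $D_{s0}(2317)\bar D_s^*+c.c.$, denoted below by $D_{s1}\bar D_s$ and $D_{s0}\bar D_s^*$. Cao and Zhao~\cite{Cao} dressed the $\psi(4S)$ with these channels, fixed the coupling from the masses, and found a wavefunction renormalization constant $Z_M\simeq0.69$. They quoted a molecular probability $1-Z_M^2\simeq0.52$. Since $Z_M$ is the residue of the propagator and hence already a probability, the number to be compared with is $1-Z_M\simeq0.31$. They also found, at four energies, that the triangle loops built on these channels give only a cusp in the $J/\psi K$ spectrum.

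Voloshin~\cite{Voloshin} objected that kaon exchange converts the pairs into broad non-strange mesons, which makes a large admixture unlikely. His argument is qualitative and gives no limit. BESIII has since measured $e^+e^-\to D_{s1}\bar D_s$ between 4.467 and 4.600 GeV~\cite{BES1}, and $e^+e^-\to D_{s0}\bar D_s^*$ from 4.600 GeV upwards~\cite{BES2}. The most extensive coupled-channel analyses of this region~\cite{Nakamura,Dong} do not contain these two channels. To our knowledge no limit on the component has been derived from the data.

In this work we derive such limits. A state with a large molecular component must produce its constituents copiously above threshold, unless they are absorbed before they separate or their production is cancelled by a background. We bound both effects analytically, so that no fit is needed.

In Section~\ref{sec:form} we derive the relations between the molecular component and the cross section, and in Section~\ref{sec:data} we apply them to the $\psi(4415)$. The triangle loops are treated in Section~\ref{sec:tri}, and the last Section is a summary.

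\section{Molecular component and pair production}\label{sec:form}

As in Refs.~\cite{Cao,Voloshin}, we treat the two thresholds as degenerate and keep the one combination of pairs selected by heavy quark spin symmetry (HQSS). Let $E=\sqrt s$, let $E_{\rm th}$ be the threshold and $\mu$ the reduced mass. For a pair state $|f\rangle$ with a real form factor $f(l)$ the two-point loop is
\be
G(E)=\int\!\frac{d^3l}{(2\pi)^3}\frac{f(l)^2}{E-E_{\rm th}-l^2/2\mu+i0}.
\ee
A compact state $|0\rangle$ of energy $E_0$ couples to the pair through
\be\label{eq:H}
H_{\rm int}=g\big(|0\rangle\langle f|+|f\rangle\langle0|\big)+C\,|f\rangle\langle f| ,
\ee
and the photon creates the state $\gamma|0\rangle+b|f\rangle$. The constants $E_0$, $g$, $C$, $\gamma$ and $b$ may be complex, which accounts for the other open channels~\cite{Hanhart,Dong}. In particular, $\im C$ represents the absorption discussed in Ref.~\cite{Voloshin}. Distant levels such as the $\psi(2D)$ are absorbed into $C$ and $b$. The choice $C=b=0$, with real $g$ and $f^2=\exp(-2l^2/\Lambda^2)$, is the $\psi(4S)$ bubble model of Ref.~\cite{Cao} with a width added.

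Define $V=C+g^2/(E-E_0)$ and $U=b+\gamma g/(E-E_0)$. Summing the bubbles gives the scattering amplitude, the production amplitude and the photon self-energy,
\be
T=\frac{V}{1-VG},\qquad F=\frac{U}{1-VG},\qquad \Pi=\frac{\gamma^2}{E-E_0}+\frac{U^2G}{1-VG}.
\ee
We normalize $\gamma^2$ as a leptonic width. The cross section summed over the two channels is then
\be\label{eq:sigma}
\sigma(E)=\frac{6\pi}{s}\,|\im G|\,|F|^2 ,
\ee
which has the Breit-Wigner form at weak coupling.

The $\psi(4415)$ is a pole at $E_R=M-i\Gamma/2$ below the threshold, reached without crossing the cut of $G$. A subscript $R$ denotes a value at this pole. Since $V_RG_R=1$, the residues of $T$, $F$ and $\Pi$ factorize as $g_R^2$, $g_R\gamma_R$ and $\gamma_R^2$, with $g_R^2=-V_R/(VG)'_R$ and $\gamma_R=g_RU_RG_R$. The leptonic width is $\Gee=|\gamma_R^2|$. The compositeness $X$ and its complement $Z=1-X$ are~\cite{Weinberg,Kamiya}
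\be\label{eq:X}
X=-g_R^2G'_R,\qquad \frac XZ=-\frac{g^2G'_R}{(1-CG_R)^2}.
\ee

We now eliminate the bare parameters. The amplitude is $F=[b(E-E_0)+\gamma g]/{\cal D}$, with ${\cal D}=(E-E_0)(1-CG)-g^2G$. The pole condition gives $E_R-E_0=g^2G_R/(1-CG_R)$, so that
\be\label{eq:D}
{\cal D}=(E-E_R)(1-CG)-\frac{g^2(G-G_R)}{1-CG_R}=\frac{1-CG_R}{Z}\,(E-E_R)\,d(E),
\ee
where
\be\label{eq:d}
d=Z\rho+X\tau,\qquad \rho=\frac{1-CG}{1-CG_R},\qquad \tau=\frac{G-G_R}{(E-E_R)G'_R}.
\ee
Since $d(E_R)=1$, we have
\be
F=\frac{g_R\gamma_R}{E-E_R}\,\frac{n(E)}{d(E)},\qquad n(E)=1+\frac{E-E_R}{\Delta}.
\ee
Here $E_R-\Delta$ is the zero generated by direct production, and $n=1$ for $b=0$. Inserting this into Eq.~(\ref{eq:sigma}) and using Eq.~(\ref{eq:X}), we obtain
\be\label{eq:main}
\sqrt{|X|}\;|n(E)|=\epsilon(E)\,|d(E)|,\qquad
\epsilon(E)^2\equiv\frac{s\,\sigma(E)}{6\pi\Gee}\,\frac{|E-E_R|^2|G'_R|}{|\im G(E)|}.
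\ee
This identity holds at every energy above threshold. For a given form factor, $\epsilon$ contains only measured quantities. It remains to bound $n$ from below and $d$ from above.

The background is controlled by using two energies $E_1$ and $E_2$. The function $n$ is linear and $n(E_R)=1$, so interpolation gives, for any $\Delta$,
\be\label{eq:interp}
1\le \ell_1|n(E_1)|+\ell_2|n(E_2)|,\qquad \ell_{1,2}=\frac{|E_{2,1}-E_R|}{|E_1-E_2|}.
\ee

Elastic rescattering is controlled by the finite width of the state. For real $x$, the ratio $(x-A)/(x-B)$ traces a circle with center $(B^*-A)/(B^*-B)$ and radius $|A-B|/|2\,\im B|$. Hence
\be\label{eq:circle}
\sup_{x\in\mathbb R}\left|\frac{x-A}{x-B}\right|=\frac{|A-B|+|A-B^*|}{2|\im B|}.
\ee
Taking $x=1/C$, $A=G$ and $B=G_R$ bounds $|\rho|$ for every real $C$ and every form factor.

For complex $C$ we use the zero-range loop $G={\rm const}+\mu p/2\pi$, where $p=\sqrt{2\mu(E_{\rm th}-E)}$. Above threshold $p=-ik$, and at the pole $p=\kappa$, with $\re\kappa>0$ and $\im\kappa>0$. Then $\tau=2\kappa/(p+\kappa)$, and $\rho$ is linear in $p$. It follows that
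\be
Q(p)\equiv\frac{p+\kappa}{2\kappa}\,d=X+Z\rho\,\frac{p+\kappa}{2\kappa}
\ee
is a polynomial of degree at most two, with $Q(\kappa)=1$ and $Q(-\kappa)=X$. By Eq.~(\ref{eq:D}), its zeros $p=-a_1,-a_2$ are the remaining zeros of $\cal D$, where $a_j=\infty$ is allowed. Thus $Q=\prod_j(p+a_j)/(\kappa+a_j)$. With
\be
w_j=\frac{a_j-\kappa}{a_j+\kappa},\qquad \zeta=\frac{\kappa-p}{\kappa+p},
\ee
each factor equals $(1+\zeta w_j)/(1+\zeta)$, and therefore
\be
X=w_1w_2,\qquad d=\frac{(1+\zeta w_1)(1+\zeta w_2)}{1+\zeta}.
\ee

We assume that the $\psi(4415)$ is the only quasi-bound state, i.e. the only zero of $\cal D$ with $\re p>0$. Virtual states and resonances on the other sheet are unrestricted. Then $\re a_j\ge0$, and the maximum principle together with Eq.~(\ref{eq:circle}) gives
\be
|w_j|\le w_0\equiv\frac{|\kappa|+\im\kappa}{\re\kappa},\qquad |X|\le w_0^2 .
\ee
From $(w_0-|w_1|)(w_0-|w_2|)\ge0$ we get $|w_1|+|w_2|\le w_0+|X|/w_0$. Equation~(\ref{eq:main}) then yields
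\be\label{eq:bound}
\sqrt{|X|}\;|n(E)|\le\epsilon(E)\,\frac{1+|\zeta|w_0}{|1+\zeta|}\left(1+\frac{|\zeta|}{w_0}|X|\right).
\ee
This bound holds for any strength and phase of the rescattering. It is attained at $k=|\kappa|$. There $\zeta$ is imaginary with $|\zeta|=w_0$, the choice $a_1=-i|\kappa|$ gives $w_1=-\zeta$, and $w_2$ may be taken as a positive multiple of $w_1$.

The complex number $X$ is closely related to a true probability. The eigenvector at $E_R$ is normalizable, and we call $P$ the fraction of its squared norm in the pair channel. At zero range the pair wavefunction is proportional to $e^{-\kappa r}/r$, so that
\be\label{eq:PX}
\frac{P}{1-P}=\frac{|\kappa|}{\re\kappa}\left|\frac XZ\right| .
\ee

The separable form of Eq.~(\ref{eq:H}) can be dropped if the photon and the other open channels couple only to the compact state. Let this state have a bare width $\Gamma_0$, and let the meson pairs interact through any Hermitian Hamiltonian, with any number of channels and partial waves. If the lineshape has a single peak, then under the regularity conditions of Appendix~\ref{app:sum},
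\be\label{eq:sum}
\frac{P}{1-P}=-\frac1{2\pi\Gamma}\int_{E_{\rm th}}^\infty\! dE\,\ln\!\left[1-\frac{s\,\sigma(E)}{3\pi{\cal B}}\right].
\ee
Here ${\cal B}=\gamma^2/\Gamma_0$ is the height of the resonance in $s\sigma_{\rm tot}/12\pi$ when the peak lies below threshold. In this class of models the probability is thus fixed by observables, with no reference to a coupling or a cutoff.

\section{Manifestation of the molecular component in $e^+e^-\to D_{s1}\bar D_s$}\label{sec:data}

We take $E_{\rm th}=4427.85$ MeV and $\mu=1093.3$ MeV. The pole parameters are identified with the BES values~\cite{BES0} $M=4415.1$ MeV, $\Gamma=71.5$ MeV and $\Gee=(0.35\pm0.12)$ keV. The other determinations listed there have a larger $\Gee$, which lowers $\epsilon$. These inputs give $\kappa=(0.2355+0.1660i)$ GeV.

BESIII finds $\sigma(D_{s1}\bar D_s)<15.3$ pb at $E_1=4.467$ GeV (90\% C.L.) and $(26.6\pm2.5\pm2.5)$ pb at $E_2=4.600$ GeV~\cite{BES1}.\footnote{The experimental inputs are quoted from memory of the published tables and should be checked against them. The cross sections and $\Gee$ enter the limits only through $\epsilon^2\propto\sigma/\Gee$. All derived numbers are hand evaluations of the formulas given here.} HQSS makes the two channels equal~\cite{Voloshin}, so we double the one-sided 90\% limits and use $\sigma(E_1)\le31$ pb and $\sigma(E_2)\le63$ pb. Vacuum polarization conventions change $\epsilon^2$ by about 5\%, far less than the error of $\Gee$.

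We begin with the bubble model, with $\Lambda=1$ GeV as in Ref.~\cite{Cao}. The loop values are listed in Appendix~\ref{app:loop}. They give $X/Z=\xi e^{-i\phi}$, with $\xi=g^2|G'_R|$ and $\phi=61.7^\circ$. The constant $Z_M$ is defined on the real axis, and
\be
\frac{1-Z_M}{Z_M}=g^2|G'(M)|=2.142\,\xi .
\ee
Since $\rho=1$ and $1/Z=1+\xi e^{-i\phi}$, Eq.~(\ref{eq:main}) becomes
\be\label{eq:bubble}
|n|\sqrt{\xi\,|1+\xi e^{-i\phi}|}=\epsilon\,|1+\tau\xi e^{-i\phi}| .
\ee
The value $Z_M=0.69$ corresponds to $\xi=0.21$ and $|X|=0.19$. For $n=1$ it requires $\sigma(D_{s1}\bar D_s)\simeq230$ pb at 4.467 GeV, which is 15 times the experimental limit.

To obtain limits we use $|1+\xi e^{-i\phi}|\ge1+0.47\xi$. For $n=1$, Eq.~(\ref{eq:bubble}) at $E_1$ gives
\be
\sqrt{\xi(1+0.47\xi)}\le0.0845\,(1+2.87\xi).
\ee
For an arbitrary background we use Eq.~(\ref{eq:interp}), with $\ell_1=1.416$ and $\ell_2=0.474$. Noting that $\re[\tau(E_2)e^{-i\phi}]<0$, we find
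\be
\sqrt{\xi(1+0.47\xi)}\le0.120\,(1+2.87\xi)+0.163\sqrt{1+1.43\xi^2}.
\ee
The slope of the left side exceeds $\sqrt{0.47}>0.68$, while the right sides have slopes below 0.54. Each inequality therefore fails for all $\xi$ beyond a single crossing. The first fails at $\xi=0.0075$ and the second at $\xi=0.10$. Thus $|X|\le\xi$ is below these values, and
\be\label{eq:res1}
1-Z_M<0.016\quad(b=0),\qquad 1-Z_M<0.18\quad(\hbox{any } b).
\ee

Next we add elastic rescattering, with $b=0$. Equation~(\ref{eq:circle}) gives $|\rho(E_1)|\le3.25$. With $|Z|\le1+|X|$, Eq.~(\ref{eq:main}) implies $\sqrt{|X|}\le0.0845\,(3.25+6.12|X|)$. Hence $|X|<0.11$ or $|X|>2.5$, and the second range has no interpretation as a molecular fraction.

Finally we allow an arbitrary complex $C$ at zero range. At $E_1$ we have $k=0.2926$ GeV, which is almost equal to $|\kappa|=0.2881$ GeV, so Eq.~(\ref{eq:bound}) is essentially optimal. With $\epsilon\le0.1114$, $|\zeta|=1.928$, $|1+\zeta|=2.155$ and $w_0=1.929$, it reads
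\be\label{eq:num}
\sqrt{|X|}\;|n(E_1)|\le0.244\,(1+|X|).
\ee
For $n=1$ this requires $|X|<0.068$ or $|X|>14$. The second range is excluded by $|X|\le w_0^2=3.72$. Therefore
\be\label{eq:res2}
|X|<0.068,\qquad P<0.083,
\ee
where Eq.~(\ref{eq:PX}) has been used. A background from a level as distant as the $\psi(4160)$, with couplings no larger than those of the $\psi(4415)$, has $|\Delta|\gtrsim250$ MeV. For $|\Delta|\ge250$ MeV we have $|n(E_1)|>0.747$, and Eq.~(\ref{eq:num}) gives $|X|<0.14$.

\begin{table}[t]
\caption{Upper limits on $|X|$. The proposal of Ref.~\cite{Cao} corresponds to $|X|=0.19$. The last column lowers $\Gee$ by one standard deviation. The third row assumes $|X|\le1$, and the last two assume a single quasi-bound state.}\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lllcc}
Loop & Rescattering $C$ & Direct production & $\Gee=0.35$ keV & $\Gee=0.23$ keV\\ \hline
Gaussian, real $g$ & none & none & 0.0075 & 0.012\\
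Gaussian, real $g$ & none & any & 0.10 & 0.17\\
Gaussian & any real & none & 0.11 & 0.25\\
Zero range & any complex & none & 0.068 & 0.12\\
Zero range & any complex & $|\Delta|\ge250$ MeV & 0.14 & 0.26
\end{tabular}
\end{ruledtabular}
\end{table}

The limits are collected in Table~\ref{tab:res}. They depend only mildly on the width: for $\Gamma=110$ MeV the limit 0.068 becomes 0.076. Three points concern their scope.
\begin{itemize}
\item We obtain no limit when both the rescattering and the background are unrestricted. Equation~(\ref{eq:num}) does locate this exception. A value $|X|\ge0.19$ requires $|n(E_1)|\le0.667$, which puts the zero of the production amplitude within 76 MeV of $(4.508+0.029i)$ GeV. A second vector level near 4.5 GeV, as suggested by the $K^+K^-J/\psi$ data~\cite{BES3}, could supply such a zero and is not covered by our analysis.

\item The limits refer only to the charmed-strange pairs. Non-strange channels such as $D^*\bar D_1(2420)$ are represented by constants, as they are effectively in Ref.~\cite{Cao}, and they may well be important in the $\psi(4415)$~\cite{Dong}. The zero-range rows also neglect corrections of order $|\kappa|/\Lambda$.

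\item The sum rule~(\ref{eq:sum}) gives a check which needs no form factor. With ${\cal B}\simeq\Gee/\Gamma$, the limit at 4.600 GeV is $s\sigma/3\pi{\cal B}\le0.0742$. If this holds down to threshold, the whole interval up to 4.600 GeV contributes at most 0.03 to $P/(1-P)$. To reach $P=0.31$, production at this level would have to continue for 2.6 GeV above threshold. The check is conditional, since Ref.~\cite{BES1} has no point below 4.467 GeV. A measurement there would be the most useful addition.
\end{itemize}

\section{Triangle loops in $e^+e^-\to J/\psi K\bar K$}\label{sec:tri}

The same pairs feed $J/\psi K\bar K$ through triangle loops with internal masses $(m_1,m_2,m_3)=(m_{D_{s1}},m_{D_s},m_{D^*})$ and $(m_{D_{s0}},m_{D_s^*},m_D)$. Particle 1 emits a kaon, of energy $\omega$ and momentum $p_K$, and turns into particle 3, which then rescatters on particle 2. We treat the heavy mesons non-relativistically and denote the scalar loop by $I$.

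The contribution of one loop to the spectrum in $m=m_{J/\psi K}$ is the product of the $J/\psi K$ phase space, the squared rescattering vertex, and the weight
\be
{\cal W}(m)=p_K\,\omega^2\,|I|^2 .
\ee
The factor $\omega^2$ comes from the chiral emission vertex~\cite{Cao}. A triangle singularity would appear as a peak of $\cal W$. In Appendix~\ref{app:tri} we show that, for each loop and every $\sqrt s\le5$ GeV,
\be\label{eq:nopeak}
{\cal W}(m')\le1.31\,{\cal W}(m)\qquad\hbox{whenever } m<m' .
\ee
No point of the weight can stand more than 31\% above any point at lower mass. This turns the numerical observation of Ref.~\cite{Cao} into a bound valid over the whole energy range.

Equation~(\ref{eq:nopeak}) does not constrain the reflection from the other kaon. Nor does it constrain the rescattering vertex, which can peak if there is a nearby pole~\cite{Guo:2014iya}. It relies on particle 1 being bound, so it does not apply to loops with the $D_{s2}^*(2573)$, which matter for the $Z_{cs}(3985)$~\cite{Yang}.

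\section{Summary}

We have related the $D_{s1}\bar D_s$ and $D_{s0}\bar D_s^*$ component of the $\psi(4415)$ to the production of these pairs above threshold. In the bubble model of Ref.~\cite{Cao} the data limit the molecular probability to $1.6\%$, about twenty times below the value implied there. An arbitrary constant background raises the limit to $18\%$. Arbitrary absorptive contact rescattering without such a background allows a compositeness of at most $6.8\%$, which gives a quantitative form to the objection of Ref.~\cite{Voloshin}. For an isolated level, a large component survives only if strong rescattering is combined with a zero of the production amplitude near 4.5 GeV. We have also derived a sum rule which determines the probability from the cross section, and shown that the two triangle loops cannot by themselves generate a pronounced $J/\psi K$ peak up to 5 GeV.

\begin{appendix}

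\section{Two-point loop integral}\label{app:loop}

For the Gaussian form factor the loop is~\cite{Cao}
\be
G=\frac{\mu}{2\pi}\left[u(p)-\frac{\Lambda}{\sqrt{2\pi}}\right],\qquad
u=p\,e^{y^2}{\rm erfc}(y)=p\sum_{j=0}^\infty\frac{(-y)^j}{\Gamma(1+j/2)},\qquad y=\frac{\sqrt2\,p}{\Lambda}.
\ee
Its derivative is $G'=-\mu^2u'/2\pi p$, with $u'=(1+2y^2)e^{y^2}{\rm erfc}(y)-2y/\sqrt\pi$. The zero-range loop has $u=p$. In both cases
\be
\epsilon^2=\frac{s\sigma\,\mu\,|E-E_R|^2|u'_R|}{6\pi\Gee|\kappa|\,|\im u|},\qquad
\tau=-\frac{\kappa\,(u-u_R)}{\mu\,u'_R\,(E-E_R)} .
\ee
For $\Lambda=1$ GeV the series gives $u_R=(0.1863+0.0787i)$ GeV and $u'_R=0.4333-0.2165i$. At $E=M$ it gives $p=0.1670$ GeV and $u'=0.6014$. At the two data points,
\be
\begin{array}{c|cccc}
E\ ({\rm GeV}) & k\ ({\rm GeV}) & u\ ({\rm GeV}) & \tau & \epsilon\\ \hline
4.467 & 0.2926 & 0.1220-0.2466i & 2.862\,e^{i106.0^\circ} & \le0.0845\\
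4.600 & 0.6135 & 0.3733-0.2890i & 1.192\,e^{i167.8^\circ} & \le0.343
\end{array}
\ee

\section{Derivation of the sum rule}\label{app:sum}

The argument is the trace formula for dissipative operators, which goes back to Liv\v{s}ic~\cite{Livsic}. The step added here is to express its integrand through the production cross section.

Let $H_M$ be the Hermitian Hamiltonian of the pairs, and let $|v\rangle$ be their coupling to the compact state. The propagator of that state is $1/D$, where
\be
D(z)=z-m_0+\tfrac i2\Gamma_0-\Sigma(z),\qquad \Sigma(z)=\langle v|(z-H_M)^{-1}|v\rangle .
\ee
We assume that $\Sigma$ is bounded and continuous up to the real axis, and that $s\sigma<3\pi\cal B$ at all energies.

The eigenvector at $E_R$ is $|0\rangle+|\chi\rangle$, with $|\chi\rangle=(E_R-H_M)^{-1}|v\rangle$. Since $\im\Sigma(E_R)=\Gamma\langle\chi|\chi\rangle/2$, the imaginary part of $D(E_R)=0$ gives
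\be\label{eq:GG}
\frac{P}{1-P}=\langle\chi|\chi\rangle=\frac{\Gamma_0-\Gamma}{\Gamma}.
\ee

Define $S(z)=1-i\Gamma_0/D(z)$. It is analytic for $\im z>0$, where $\im D>0$, and it tends to 1 at infinity. Because $D(z)-i\Gamma_0=D(z^*)^*$, its zeros are the complex conjugates of the eigenvalues. On the real axis the cross sections are
\be
\sigma=\frac{3\pi\gamma^2}{s}\,\frac{-2\,\im\Sigma}{|D|^2},\qquad
\sigma_{\rm tot}=-\frac{6\pi\gamma^2}{s}\,\im\frac1D ,
\ee
where $\sigma_{\rm tot}$ includes all decays of the compact state. Hence
\be\label{eq:S}
1-|S|^2=\frac{s\sigma}{3\pi\cal B},\qquad \frac{1-\re S}{2}=\frac{s\sigma_{\rm tot}}{12\pi\cal B}.
\ee

By a single peak we mean that $s\sigma_{\rm tot}>6\pi\cal B$ on just one interval. Then $\re S<0$ only on that interval, so the phase of $S$ changes by at most $2\pi$ along the real axis. By the argument principle, $E_R^*$ is the only zero of $S$.

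The function $h(z)=S(z)(z-E_R)/(z-E_R^*)$ therefore has no zeros in the closed upper half-plane. Thus $\ln|h|$ is bounded and harmonic, and it equals $\ln|S|$ on the real axis. The Poisson formula gives
\be
y\ln|h(iy)|=\frac1\pi\int dE\,\frac{y^2}{E^2+y^2}\,\ln|S(E)| .
\ee
For large $y$ we have $h(iy)=1+(\Gamma-\Gamma_0)/y+O(y^{-2})$. Since $\ln|S|\le0$, monotone convergence gives $\Gamma_0-\Gamma=-\pi^{-1}\int dE\ln|S|$. Together with Eqs.~(\ref{eq:GG}) and (\ref{eq:S}), this is Eq.~(\ref{eq:sum}).

\section{Bound on the triangle amplitude}\label{app:tri}

Let $\mu_{ij}$ be the reduced masses and $m_{23}=m_2+m_3$. Write $t=\omega-m_K$ and $E_b=m_3+m_K-m_1$. For the two loops and the two kaon charges, $E_b$ lies between 40 and 50 MeV. The kinetic energies at the two cuts are $e_1=\sqrt s-m_1-m_2$ and $e_2=e_1-\delta$, where
\be
\delta=E_b+t+\frac{p_K^2}{2m_{23}}>0 .
\ee
Set $\kappa_1=\sqrt{-2\mu_{12}e_1-i0}$, $\kappa_2=\sqrt{-2\mu_{23}e_2-i0}$, $K=\kappa_1+\kappa_2$ and $q=m_2p_K/m_{23}$. Up to a constant, the loop has the standard form (see Ref.~\cite{GLS})
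\be
I=\frac1q\arctan\frac qK=\frac AK,\qquad A=\int_0^1\frac{dc}{1+c^2q^2/K^2}.
\ee

We first bound $A$. For $e_1\le0$ we have $|K|^2\ge\kappa_2^2$. For $0<e_1<\delta$ we have $|K|^2=2\mu_{12}e_1+2\mu_{23}(\delta-e_1)$. For $e_1\ge\delta$ we have $|K|^2\ge2\mu_{12}e_1$. Since $\mu_{12}>\mu_{23}$, all three cases give $|K|^2\ge2\mu_{23}\delta$. Thus
\be
\frac{q^2}{|K|^2}\le\frac{m_2/m_3}{1+2m_{23}(E_b+t)/p_K^2}.
\ee
The right side increases with $p_K$, because $t/p_K^2=1/(\omega+m_K)$. For $\sqrt s\le5$ GeV one has $p_K<1.14$ GeV, and the right side is below $0.2$. Using $\re(1+w)^{-1}\ge(1+|w|)^{-1}$ for $|w|<1$, we obtain
\be\label{eq:A}
0.9403\simeq\frac{\arctan\sqrt{0.2}}{\sqrt{0.2}}\le|A|\le\frac{{\rm artanh}\sqrt{0.2}}{\sqrt{0.2}}\simeq1.0760 .
\ee

We next show that ${\cal W}_0=p_K\omega^2/|K|^2$ increases with $\omega$ at fixed $s$. For $e_2>0$ this is immediate, since $|K|$ decreases. For $e_2<0$ the first two cases above give $d\ln|K|^2/d\omega\le\delta'/\delta$. From $\delta=E_b+t(1+m_K/m_{23})+t^2/2m_{23}$ we get
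\be
\frac{\delta'}{\delta}\le\frac1{t+\tilde E_b}+\frac1{m_{23}+m_K},\qquad \tilde E_b=\frac{E_b\,m_{23}}{m_{23}+m_K}.
\ee
On the other hand,
\be
\frac{d\ln(p_K\omega^2)}{d\omega}=\frac1{2t}+\frac1{2(t+2m_K)}+\frac2{t+m_K}.
\ee
The middle term exceeds $1/(m_{23}+m_K)$ for $t<1.2$ GeV, which covers our range. Therefore
\be
\frac{d\ln{\cal W}_0}{d\omega}>\frac{3t^2+(5\tilde E_b-m_K)t+m_K\tilde E_b}{2t(t+m_K)(t+\tilde E_b)}.
\ee
The numerator has a negative discriminant for $0.049<\tilde E_b/m_K<0.83$, and here $\tilde E_b/m_K$ lies between 0.07 and 0.09. So ${\cal W}_0$ increases with $\omega$. Since $m^2=s+m_K^2-2\sqrt s\,\omega$, it decreases with $m$. Finally, ${\cal W}=|A|^2{\cal W}_0$ and $(1.0760/0.9403)^2<1.31$, which proves Eq.~(\ref{eq:nopeak}).

\end{appendix}

\end{document}
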